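\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\lcw}{lcw}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Model Checking on Interpretations of Classes of\\
Bounded Local Cliquewidth, without VC-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonnet, Dreier, Gajarsk\'y, Kreutzer, M\"ahlmann, Simon, and Toru\'nczyk proved
that first-order model checking is fixed-parameter tractable on interpretations
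of graph classes with bounded local cliquewidth. We give a simpler proof. Their
main lemma rests on VC-dimension, the $(p,q)$-theorem, and a case analysis. We
replace it by a lemma that holds for all graphs and is proved by a greedy choice
and two chains of equalities. The new lemma allows errors inside a bounded
number of balls, and such errors are harmless for local cliquewidth.
\end{abstract}

\section{Introduction}

An efficient model checking algorithm for a logic solves, at one stroke, all the
problems that the logic can express. For first-order logic (FO), the task is to
decide whether a given sentence $\alpha$ holds in a given $n$-vertex graph. It
is \emph{fixed-parameter tractable} (FPT) on a graph class if it can be solved
there in time $f(|\alpha|)\cdot n^c$, for a function $f$ and a constant $c$.

A basic source of such algorithms is the locality method of Frick and
Grohe~\cite{FG}, which applies when all balls of small radius are simple. Let
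$\lcw_\ell(G)$ be the largest cliquewidth of a subgraph of $G$ induced by a ball
of radius $\ell$. A class $\CC$ has \emph{bounded local cliquewidth} if
$\sup_{G\in\CC}\lcw_\ell(G)$ is finite for each $\ell$. Examples are planar
graphs and classes of bounded genus, bounded degree, or bounded cliquewidth. The
locality method shows that FO model checking is FPT on all such classes.

\paragraph*{Interpretations.}
Let $\delta(x)$ and $\phi(x,y)$ be FO formulas, with $\phi$ symmetric and
irreflexive, and let $G$ be a graph, possibly with unary predicates. The graph
$\mathsf I_{\phi,\delta}(G)$ consists of the vertices of $G$ that satisfy
$\delta$, two of them being adjacent when they satisfy $\phi$. A class $\DD$
\emph{interprets in} $\CC$ if
$\DD\subseteq\{\mathsf I_{\phi,\delta}(G): G\in\CC\}$ for some $\phi$ and
$\delta$. Interpretations can destroy locality: the complement of a large grid
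is a single ball of radius two and has large cliquewidth. Moreover, an algorithm
for $\DD$ sees only $\mathsf I_{\phi,\delta}(G)$, and not $G$. Gajarsk\'y et
al.~\cite{GHOLR} overcame this obstacle for classes $\CC$ of bounded degree.

\paragraph*{Main result.}
We give a new proof of the following theorem of Bonnet et al.

\begin{theorem}[{\cite[Theorem 1.3]{BDG}}]\label{thm:main}
Suppose that a graph class $\DD$ interprets in a class $\CC$ of bounded local
cliquewidth. Then there are a function $f$, a constant $c$, and an algorithm
that decides whether $H\models\alpha$ in time $f(|\alpha|)\cdot n^c$, given an
$n$-vertex graph $H\in\DD$ and an FO sentence $\alpha$. If the local cliquewidth
of $\CC$ has a computable bound, then $f$ is computable.
\end{theorem}

We know of two earlier proofs. The original one~\cite{BDG} uses the theorem of
Grohe and Tur\'an~\cite{GT} that FO formulas have bounded VC-dimension on $\CC$,
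and derives a duality for binary relations from the Sauer--Shelah lemma and
Matou\v sek's $(p,q)$-theorem~\cite{Mat}. Its main lemma then follows by a case
analysis. Later versions of that lemma~\cite{Tor,DDG} improve the bounds, but
still rely on VC-dimension and duality. The second proof is through the recent
theorem of Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT}, which covers all
monadically dependent classes, with running time $O(n^{3+\varepsilon})$ for each
fixed sentence. This much stronger result builds on neighborhood
complexity~\cite{DMMPT}, the construction of merge sequences~\cite{DMPT}, and a
bound on the number of types.

The proof below uses none of these tools. It assumes only Gaifman's theorem and
classical facts about cliquewidth, all of which are also used in~\cite{BDG}.
Section~\ref{sec:outline} explains the idea, Sections~\ref{sec:lemma}
and~\ref{sec:mc} contain the full proof, and Section~\ref{sec:discussion}
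compares our main lemma with the original one.

\section{Proof outline}\label{sec:outline}

Let $H=\mathsf I_{\phi,\delta}(G)$ with $G\in\CC$. By Gaifman's theorem, the
vertices can be colored with $t$ colors so that adjacency in $H$ is determined
by the colors for all pairs at distance more than $r$ in $G$. Here $r$ and $t$
depend only on $\phi$. Call such pairs \emph{far}. By complementing the
adjacency between suitable pairs of color classes, we can remove all far edges
from $H$, and the resulting graph has bounded local cliquewidth. This approach
goes back to \cite{GGK,NOS}. The difficulty is that the algorithm does not know
the coloring.

\paragraph*{Guarded flips.}
For $S\subseteq V(H)$, the \emph{$S$-classes} of $H$ are the equivalence classes
of the relation ``having the same neighbors in $S$''. A \emph{flip of $H$
guarded by $S$} is a graph obtained from $H$ by choosing some unordered pairs
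$\{A,B\}$ of $S$-classes, possibly with $A=B$, and complementing the adjacency
of all pairs of distinct vertices $a\in A$, $b\in B$.

If $|S|$ is bounded, there are only polynomially many guarded flips. The
algorithm of~\cite{BDG}, which we keep, runs the locality method on all of them
in parallel. It is efficient as soon as one of them has bounded local
cliquewidth.

\paragraph*{Main lemma.}
Bonnet et al.\ find a guarded flip with no far edges at all. Our observation is
that less suffices: \emph{far edges may remain, provided that both of their ends
are close to $S$}. A short path in such a flip can make long jumps in $G$, but
every jump lands near $S$. So each ball of the flip is covered by $|S|+1$ balls
of $G$, and a union of boundedly many balls still has bounded cliquewidth.

We therefore only need to treat far pairs $u,v$ in which one vertex, say $v$, is
distant from $S$. Build $S$ by greedily picking up to three mutually distant
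vertices of each color. Since $v$ was not picked, $S$ contains three vertices of
its color. Any vertex $u$ is close to at most one of these, so the neighbors of
$u$ in $S$ reveal how $u$ behaves towards the color of $v$. And since $v$ is far
from all of $S$, its neighbors in $S$ reveal how it behaves towards every color.

The use of three distant vertices per color is taken from~\cite{BDG}, where it
settles the easiest case of the main lemma. What is new here is the relaxed
conclusion, under which this device alone is enough. A precedent for tolerating
errors is the work of Gajarsk\'y and Kr\'al'~\cite{GK}, who undo flips of
degenerate graphs up to a bounded number of exceptional vertices.

\section{Removing edges between far apart vertices}\label{sec:lemma}

In this section no logic is involved, and metrics may take the value $\infty$.

\begin{lemma}[Main lemma]\label{lem:main}
Let $r,t\in\N$, let $H$ be a graph whose vertices are colored with $t$ colors,
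and let $\dist$ be a metric on $V(H)$. Suppose that for $\dist(u,v)>r$, the
colors of $u$ and $v$ determine whether $uv$ is an edge. Then there are a set
$S$ of at most $3t$ vertices and a flip $F$ of $H$ guarded by $S$ such that
every edge $uv$ of $F$ satisfies
\[
  \dist(u,v)\le r\qquad\text{or}\qquad u,v\in W:=\{w:\dist(w,S)\le 2r\}.
\]
\end{lemma}

\begin{proof}
Call two vertices \emph{far} if their distance exceeds $r$, and let
$E(u,v)\in\{0,1\}$ denote adjacency in $H$. For arbitrary vertices $u,v$, let
$R(u,v)=1$ if some vertex of the color of $u$ and some vertex of the color of
$v$ are far and adjacent, and let $R(u,v)=0$ otherwise. Then $R$ is symmetric,
depends only on the colors of its arguments, and agrees with $E$ on far pairs.

\medskip\noindent\textbf{Construction of $S$.}
From each color class, pick vertices at pairwise distance more than $2r$ until
three have been picked or no further one can be added. Let $S$ consist of all
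picked vertices. Every color that occurs in $H$ occurs in $S$. Moreover, if
$v\notin W$, then three vertices of the color of $v$ were picked, since
otherwise $v$ could have been added.

\medskip\noindent\textbf{Construction of $F$.}
Choose a representative of each $S$-class, outside $W$ whenever possible, and
write $x^*$ for the representative of the class of $x$. Let distinct vertices
$u,v$ be adjacent in $F$ if and only if $E(u,v)\ne R(u^*,v^*)$. This is a flip
of $H$ guarded by $S$.

\medskip\noindent\textbf{Correctness.}
Since $x$ and $x^*$ have the same neighbors in $S$, and $R=E$ on far pairs,
\begin{equation}\label{eq:swap}
  R(x,s)=R(x^*,s)\qquad\text{whenever $s\in S$ is far from both $x$ and $x^*$.}
\end{equation}
Let $u,v$ be far and not both in $W$, say $v\notin W$. We show that $uv$ is not
an edge of $F$.

By the triangle inequality, each of $u$ and $u^*$ is within distance $r$ of at
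most one of the three picked vertices of the color of $v$. So one of the three,
say $s$, is far from both, and \eqref{eq:swap} gives
\[
  R(u,v)=R(u,s)=R(u^*,s)=R(u^*,v).
\]
Next, let $s'\in S$ have the color of $u^*$. As $v\notin W$, also $v^*\notin W$.
So $s'$ is far from both $v$ and $v^*$, and \eqref{eq:swap} gives
\[
  R(u^*,v)=R(s',v)=R(s',v^*)=R(u^*,v^*).
\]
Hence $E(u,v)=R(u,v)=R(u^*,v^*)$, as required.
\end{proof}

\section{Model checking on the interpreted class}\label{sec:mc}

We now derive Theorem~\ref{thm:main}. Sections~\ref{sec:locality}
and~\ref{sec:cw} contain only standard material. We quote three classical
theorems and, for completeness, prove the consequences that we need.

\subsection{Graph classes and locality}\label{sec:locality}

Graphs are finite and simple, and may carry unary predicates. Each class has a
fixed finite signature. The constants and nullary relations allowed
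in~\cite{BDG} can be encoded by unary predicates, so we omit them. For a set or
tuple of vertices $Z$, let $N^G_\ell[Z]$ be the set of vertices at distance at
most $\ell$ from $Z$ in $G$.

A formula $\psi(\bar x)$ is \emph{$\rho$-local} if $\psi(\bar v)$ always has the
same truth value in $G$ as in $G[N^G_\rho[\bar v]]$. It then has this truth
value in $G[Y]$ for every $Y\supseteq N^G_\rho[\bar v]$, because $\bar v$ has
the same $\rho$-neighborhood in $G$ and in $G[Y]$. A \emph{basic local sentence}
has the form
\begin{equation}\label{eq:basic}
  \exists x_1\ldots\exists x_k\Big(\bigwedge_{i<j}\dist(x_i,x_j)>2\rho
  \ \land\ \bigwedge_i\psi(x_i)\Big),\qquad\text{where $\psi$ is $\rho$-local.}
\end{equation}

\begin{theorem}[Gaifman \cite{Gai}]\label{thm:gaifman}
Every FO formula can be effectively rewritten as an equivalent Boolean
combination of local formulas and basic local sentences. For a sentence, only
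basic local sentences are needed.
\end{theorem}

\begin{lemma}\label{lem:locality}
For every formula $\phi(x,y)$ there are $r,t\in\N$ and a finite set $\Phi$ of
$r$-local formulas such that for every graph $G$:
\begin{enumerate}
\item some $\phi_G\in\Phi$ is equivalent to $\phi$ on $G$, and
\item $V(G)$ has a coloring with $t$ colors such that for $\dist^G(u,v)>r$, the
colors of $u$ and $v$ determine whether $G\models\phi(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:gaifman} to $\phi$, and let $\Phi$ consist of the
formulas obtained by substituting truth values for the basic local sentences.
This gives the first item. Choose $\rho$ and $q$ so that all formulas in $\Phi$
are $\rho$-local and have quantifier rank at most $q$, and let $r=2\rho+1$.

Color $v$ by the rank-$q$ type of $(G[N^G_\rho[v]],v)$. The number $t$ of
possible types is finite and independent of $G$. If $\dist^G(u,v)>r$, then
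$G[N^G_\rho[u,v]]$ is the disjoint union of the two balls, with no edges between
them. Winning strategies in the $q$-round Ehrenfeucht--Fra\"iss\'e game combine
over disjoint unions. So the two colors determine the rank-$q$ type of
$(G[N^G_\rho[u,v]],u,v)$, and with it the truth value of $\phi_G(u,v)$.
\end{proof}

\subsection{Cliquewidth and local cliquewidth}\label{sec:cw}

The cliquewidth $\cw(G)$ ignores unary predicates. It does not increase when
passing to induced subgraphs, and it equals the largest cliquewidth of a
connected component~\cite{CO}. We also use that bounded cliquewidth is preserved
by interpretations and admits efficient model checking.

\begin{theorem}[{\cite[Chapter 7]{CE}}]\label{thm:cw-int}
From a formula $\psi(x,y)$ and $k\in\N$ one can compute $k'\in\N$ with the
following property. Let $G$ and $F$ be graphs with $\cw(G)\le k$ and
$V(F)\subseteq V(G)$, such that distinct $u,v\in V(F)$ are adjacent in $F$
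exactly when $G\models\psi(u,v)$. Then $\cw(F)\le k'$.
\end{theorem}

\begin{theorem}[\cite{CMR,OS}]\label{thm:cw-mc}
Given only an $n$-vertex graph $G$ and an FO sentence $\alpha$, one can decide
whether $G\models\alpha$ in time $h_0(\cw(G)+|\alpha|)\cdot n^{O(1)}$, where
$h_0$ is computable and nondecreasing.
\end{theorem}

\begin{lemma}\label{lem:balls}
If $Z\subseteq V(G)$ and $1\le|Z|\le m$, then
$\cw(G[N^G_\ell[Z]])\le\lcw_{m(2\ell+1)}(G)$.
\end{lemma}

\begin{proof}
Let $G'=G[N^G_\ell[Z]]$. For $z\in Z$, any two vertices of $N^G_\ell[z]$ are at
distance at most $2\ell$ in $G'$. So a shortest path in $G'$ has at most
$2\ell+1$ vertices in each of these balls, and at most $m(2\ell+1)$ in total.
Hence each component of $G'$ is an induced subgraph of a ball of radius
$m(2\ell+1)$ in $G$.
\end{proof}

The next lemma is the locality method of Frick and Grohe~\cite{FG}. Its
algorithm is correct on all graphs; only the running time depends on the local
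cliquewidth.

\begin{lemma}\label{lem:fg}
There are computable nondecreasing functions $g,h$ and an algorithm that, given
any $n$-vertex graph $G$ and FO sentence $\alpha$, decides whether
$G\models\alpha$ in time
$h\big(\lcw_{g(|\alpha|)}(G)+|\alpha|\big)\cdot n^{O(1)}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:gaifman}, it suffices to decide a sentence of the
form~\eqref{eq:basic}. Compute $X=\{v:G\models\psi(v)\}$ by applying
Theorem~\ref{thm:cw-mc} to each ball $G[N^G_\rho[v]]$, with $v$ marked. Greedily
choose a maximal set $Z\subseteq X$ of vertices at pairwise distance more than
$2\rho$. Accept if $|Z|\ge k$, and reject if $Z$ is empty. In the remaining
case, let $G'=G[N^G_{3\rho}[Z]]$. By maximality, $X\subseteq N^G_{2\rho}[Z]$, so
$G'$ contains every path of length at most $2\rho$ between vertices of $X$. Thus
\eqref{eq:basic} holds in $G$ if and only if $X$ has $k$ vertices at pairwise
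distance more than $2\rho$ in $G'$. Decide this by applying
Theorem~\ref{thm:cw-mc} to $G'$, with $X$ marked. By Lemma~\ref{lem:balls}, all
graphs to which we applied Theorem~\ref{thm:cw-mc} have cliquewidth at most
$\lcw_{k(6\rho+1)}(G)$.
\end{proof}

\subsection{Flips}

Fix $\CC$ and $\DD$ as in Theorem~\ref{thm:main}, and formulas $\phi,\delta$
that interpret $\DD$ in $\CC$. Let $r$, $t$, and $\Phi$ be given by
Lemma~\ref{lem:locality}, and let $p=2^{3t}$.

A set $S$ of at most $3t$ vertices of a graph $H$ defines at most $p$ classes.
Number them arbitrarily and mark them by new unary predicates $P_1,\ldots,P_p$,
some possibly empty. A flip guarded by $S$ is then described by a symmetric
relation $Q\subseteq\{1,\ldots,p\}^2$: it differs from $H$ exactly on the pairs
that satisfy
\[
  \zeta_Q(x,y)\ :=\ x\ne y\ \land\bigvee_{(i,j)\in Q}\big(P_i(x)\land P_j(y)\big).
\]
Below, $\oplus$ stands for exclusive or.

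\begin{lemma}\label{lem:flip}
There is a function $b\colon\N\to\N$ such that every $H\in\DD$ has a flip $F$,
guarded by at most $3t$ vertices, with $\lcw_\ell(F)\le b(\ell)$ for all $\ell$.
If the local cliquewidth of $\CC$ has a computable bound, then $b$ is
computable.
\end{lemma}

\begin{proof}
Let $H=\mathsf I_{\phi,\delta}(G)$ with $G\in\CC$. Apply Lemma~\ref{lem:main} to
$H$, using the metric $\dist^G$ and the coloring from Lemma~\ref{lem:locality},
both restricted to $V(H)$. We obtain a set $S$ and a flip $F$, described by
some~$Q$.

Consider a ball $X=N^F_\ell[v]$, and let $Z=S\cup\{v\}$. Each step along an edge
of $F$ either moves by at most $r$ in $G$, or ends in $N^G_{2r}[S]$. By
induction on $\ell$, it follows that
\[
  X\subseteq N^G_{(\ell+2)r}[Z].
\]
Let $G'=G[N^G_{(\ell+3)r}[Z]]$, expanded by the restrictions of
$P_1,\ldots,P_p$. As $|Z|\le 3t+1$, Lemma~\ref{lem:balls} bounds $\cw(G')$ in
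terms of $\ell$, uniformly over $G\in\CC$. Since $\phi_G$ is $r$-local and $G'$
contains $N^G_r[X]$, distinct vertices $x,y\in X$ are adjacent in $F$ exactly
when
\[
  G'\models\phi_G(x,y)\oplus\zeta_Q(x,y).
\]
This formula belongs to a finite set that does not depend on $G$. So
Theorem~\ref{thm:cw-int} bounds $\cw(F[X])$ by a number $b(\ell)$, which can be
computed from a bound on $\cw(G')$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H\in\DD$ and $\alpha$ be given. For each $S\subseteq V(H)$ with $|S|\le 3t$
and each symmetric $Q\subseteq\{1,\ldots,p\}^2$, construct the corresponding
flip $H_{S,Q}$, together with the predicates $P_1,\ldots,P_p$. Let $\alpha_Q$
arise from $\alpha$ by substituting $E(x,y)\oplus\zeta_Q(x,y)$ for every edge
atom $E(x,y)$. Then for all $S$ and $Q$,
\[
  H\models\alpha\quad\Longleftrightarrow\quad H_{S,Q}\models\alpha_Q .
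\]
Run the algorithm of Lemma~\ref{lem:fg} on these $O(n^{3t})$ instances,
advancing each by one step in turn, and return the first answer produced. This
answer is correct, whichever run it comes from.

By Lemma~\ref{lem:flip}, one of the instances has
$\lcw_\ell(H_{S,Q})\le b(\ell)$ for all $\ell$. Its run ends within
$h\big(b(g(|\alpha_Q|))+|\alpha_Q|\big)\cdot n^{O(1)}$ steps, and $|\alpha_Q|$
is bounded by a computable function of $|\alpha|$. The total time is therefore
$f(|\alpha|)\cdot n^{3t+O(1)}$, where $f$ is computable if $b$ is.
\end{proof}

\section{Discussion}\label{sec:discussion}

Graphs in $\CC$ may carry arbitrary unary predicates, so the proof also covers
(non-copying) transductions, as does the original one.

\paragraph*{Comparison of the main lemmas.}
In the setting of Lemma~\ref{lem:main}, Bonnet et al.~\cite{BDG} assume in
addition that $H$ has VC-dimension at most $d$. They obtain a guarded flip in
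which every edge joins vertices at distance at most $5r$, and one can take
$|S|=O(dt^2)$~\cite{Tor}. Lemma~\ref{lem:main} needs no such assumption and has
$|S|\le 3t$, but says nothing about pairs inside $W$. The stronger conclusion
has other uses, such as the general transfer theorem
\cite[Theorem 5.1]{BDG} and the results of \cite{Tor,BBE}. We do not reprove
those.

\paragraph*{The exceptional set.}
In general graphs the set $W$ cannot be dispensed with, which explains why the
earlier argument needs an extra hypothesis. (See~\cite{BPP} for a related
limitation of guarded flips.) Fix $s$, and take a bipartite graph in which any
set of at most $s$ vertices on one side has a common neighbor and a common
non-neighbor on the other side. A large random bipartite graph will do. Let $H$
consist of two copies of it, with sides $A_1,B_1$ and $A_2,B_2$, together with
all edges between $A_1$ and $B_2$. Put distinct vertices at distance $1$ if they
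lie in the same copy, and at distance $\infty$ otherwise. With the four sides as
colors, the hypothesis of Lemma~\ref{lem:main} holds for $r=1$.

For any set $S$ of at most $s$ vertices, there are $a_1\in A_1$ and $a_2\in A_2$
whose neighborhoods in $S$ both equal $S\cap B_2$. Likewise, there are
$b_1\in B_1$ and $b_2\in B_2$ whose neighborhoods in $S$ both equal $S\cap A_1$.
A flip guarded by $S$ complements both or neither of the edge $a_1b_2$ and the
non-edge $a_2b_1$. So every such flip has an edge whose ends are at infinite
distance. The obstruction lies entirely within two balls, and this is the kind
of error that Lemma~\ref{lem:flip} absorbs.

\end{document}
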